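# Heights of motivic special classes and Grothendieck motives

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gross–Zagier formula of higher weight produces a cycle of nonzero height on one particular variety. Since Abel–Jacobi maps are not known to be injective, it does not by itself give cycles on other varieties with the same motive. In this article we show that the heights of Liu's motivic special classes on unitary Shimura curves depend only on the Grothendieck motive, over totally real fields of any degree and with arbitrary ramification. Consequently, in analytic rank one, every Chow motive whose Grothendieck motive contains the automorphic one carries a nonzero homologically trivial cycle.

## 1. Introduction

The Beilinson–Bloch conjecture predicts that a central zero of an $L$-function forces a nonzero cycle on *every* variety whose cohomology contains the corresponding motive. In weight two, a Heegner point [GZ86] can be moved to any such abelian variety by an isogeny. In higher weight, the formulae of S. Zhang [Zha97] and Y. Liu [Liu26] give a cycle of nonzero height on a Kuga–Sato variety. Moving it by an algebraic correspondence could kill it, even when the correspondence is an isomorphism on the relevant cohomology. We show that this does not happen.

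This falls short of the two central open problems around [Liu26]. We prove neither the modularity of the motivic generating function nor the nonvanishing of Abel–Jacobi classes. Theorems 1.1 and 1.2 assume no conjecture. Corollary 1.3 assumes the Tate conjecture.

### 1.1. Invariance of heights

We use the setting of [Liu26]:

- $E/F$ is a CM extension, and $E$ contains an imaginary quadratic field $E_0$.
- $V$ is a totally positive definite incoherent hermitian space of rank $2$, and $H=\mathrm U(V)$. We assume that the Shimura curves $X_L$ are proper, which is automatic if $F\ne\mathbb Q$.
- $\lambda\neq\mathbf 0$ is a balanced hermitian weight. Thus $\lambda_u=(b_u,-b_{\bar u})$ with $b_u\ge0$ for $u\colon E\to\mathbb C$.

Let $\mathbf M_L$ be the Chow motive over $E$ given by the direct image of the automorphic motive $\mathrm M_{L,\lambda}\langle1\rangle$. Its Chow group is
$$\mathrm{CH}(\mathbf M_L)=\mathrm H^2(X_L,\mathrm M_{L,\lambda}(1))\otimes_{\mathbb E^\lambda}\mathbb C .$$
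Let $\mathrm{SC}_L$ be the span of the special classes $Z^\lambda_t(\phi)_L$, for totally positive $t\in F$ and $\phi\in\mathscr S(V^\infty)^L$.

If $b_u\neq b_{\bar u}$ for some $u$, put $\mathrm{SC}^0_L=\mathrm{SC}_L$. Otherwise, let $\mathrm{SC}_L^0$ be spanned by those $Z_t^\lambda(\phi)_L$ for which the ordinary divisor $Z_t^{\mathbf 0}(\phi)_L$ has degree zero on each geometric component.

**Theorem 1.1.** *Let $\Gamma$ be a homologically trivial endomorphism of $\mathbf M_L$, defined over a finite extension of $E$. For $z_1\in\mathrm{SC}_L^0$ and $z_2\in\mathrm{SC}_L$, we have*
$$\langle\Gamma z_1,z_2\rangle^\ell=0$$
*for all but finitely many auxiliary primes $\ell$.*

Here $\Gamma$ is an arbitrary algebraic correspondence, not necessarily a Hecke operator.

### 1.2. Cycles in analytic rank one

Let $\pi$ be a holomorphic tempered cuspidal representation of $G=\mathrm U(1,1)$ of weight $\lambda$ and root number $-1$, and take $V=V(\pi)$. Fix a finite set $\Diamond$ of bad primes and a level $L=L_\Diamond L^\Diamond$ as in [Liu26, §6.2]. Let $\mathbb T$ be the complex spherical Hecke algebra of $H$ away from $\Diamond$. Let $\chi$ be the character of $\mathbb T$ attached to $\pi$ by the theta correspondence, normalized by (4.1) below.

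The projector onto the generalized $\chi$-eigenspace in the cohomology of $\mathbf M_L$ comes from $\mathbb T$. It therefore defines a Grothendieck motive $\mathbf H_{\pi,L}$.

**Theorem 1.2.** *Suppose that $L'(\frac12,\pi)\ne0$ and that $L_\Diamond$ is sufficiently small. Let $N$ be a Chow motive over $E$ such that $\mathbf H_{\pi,L}$ is a direct summand of the Grothendieck motive of $N^{\oplus k}$ for some $k$.*

1. *The group $\mathrm{CH}(N)$ contains a nonzero homologically trivial class.*
2. *Suppose also that, for every smooth projective curve $T$ over $\bar E$, every morphism $h^1(T)\langle1\rangle\to\mathbf H_{\pi,L}$ vanishes. Then this class can be chosen not algebraically equivalent to zero.*

Let $\Pi$ be the base change of $\pi$ to $E$, and let $\rho_\Pi$ be its $\ell$-adic representation, normalized to have weight $-1$.

**Corollary 1.3.** *Assume the Tate conjecture over $E$. Let $Y/E$ be smooth and projective, and let $\rho$ be a direct summand of $\mathrm H^{2i-1}(Y_{\bar E},\bar{\mathbb Q}_\ell(i))$.*

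1. *Suppose that $\rho=\rho_\Pi$ with $\Pi$ cuspidal and $L'(\frac12,\pi)\neq0$. Then $Y$ carries a homologically trivial cycle of codimension $i$ that has infinite order modulo algebraic equivalence.*
2. *Suppose that $F\ne\mathbb Q$ and that $\rho$ is attached to a conjugate-symplectic Hecke character $\mu$ with $\operatorname{ord}_{s=1/2}L(s,\mu)=1$. Write $\mu_u=\arg^{k_u}$, and suppose that some $|k_u|>1$. Then $\mathrm{CH}^i(Y)_{\rm hom}\otimes\mathbb Q\neq0$.*

Part (2) applies to CM abelian varieties. Neither part needs finite-dimensionality of $\mathbf M_L$, injectivity of Abel–Jacobi maps, or positivity of heights.

**Remark 1.4.** The closest earlier results concern Hecke operators on Kuga–Sato varieties over modular curves. Qiu [Qiu] obtained a Hecke decomposition of CM cycles modulo the radical of the height pairing. Du [Du26] recently proved Chow-valued modularity for Heegner cycles.

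We use Beilinson's reduction of heights of algebraically trivial cycles to curves [Bei87, §4]. The idea of moving special cycles inside larger special subvarieties is familiar from [YZZ09]. Our additional ingredient is the polynomial rigidity in Proposition 3.2.

### 1.3. Structure of the article

Chapter 2 gives a criterion for the vanishing of heights and describes special classes over $\mathbb C$. Chapter 3 shows that exterior products of special classes are algebraically trivial. Chapter 4 deduces the main results.

### 1.4. Notation and conventions

- Motives have complex coefficients, and $\langle n\rangle$ denotes the twist $(n)[2n]$.
- For a Chow motive $N=(Y,p,i)$ over a field $K$, put
$$\mathrm{CH}(N)=p\,\mathrm{CH}^i(Y)_{\mathbb C},\qquad \mathrm H^j(N)=p\big(\mathrm H^{j+2i}(Y_{\bar K},\mathbb Q_\ell(i))\otimes_{\mathbb Q}\mathbb C\big).$$
- Grothendieck motives are motives modulo homological equivalence.
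- A class in $\mathrm{CH}(N)$ is *algebraically trivial* if over $\bar K$ it equals $c(d)$. Here $T$ is a smooth projective curve, $c\colon h(T)\langle1\rangle\to N$ is a morphism, and $d$ is a divisor of degree zero on each component of $T$. This notion is unchanged by extension of algebraically closed fields.

## 2. Preliminaries

In this chapter we collect the facts needed on heights and on special classes.

### 2.1. A vanishing criterion for heights

Let $K$ be a number field. A class is *locally trivial* if its absolute $\ell$-adic class over $K_w$ vanishes for every finite place $w\nmid\ell$. Assume that the varieties involved have good reduction above $\ell$. Beilinson [Bei87, §4] then defines a bilinear pairing $(y,y')^\ell\in\mathbb C\otimes\mathbb Q_\ell$ between locally trivial classes $y\in\mathrm{CH}(N)$ and $y'\in\mathrm{CH}(N^\vee\langle1\rangle)$.

A finite extension of $K$ multiplies the pairing by its degree. For a morphism $\alpha$ of Chow motives, we have [Bei87, 4.0.3]
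$$(\alpha y,y')^\ell=(y,\alpha^\vee y')^\ell. \tag{2.1}$$

**Proposition 2.1.** *Suppose that $\mathrm H^j(N)=0$ for $j\ne-1$. Let $y\in\mathrm{CH}(N)$ and $y'\in\mathrm{CH}(N^\vee\langle1\rangle)$ be locally trivial for almost all $\ell$. The following hold for almost all $\ell$.*

1. *If $y\boxtimes y'$ is algebraically trivial and $\Gamma\in\operatorname{End}(N)$ is homologically trivial, then $(\Gamma y,y')^\ell=0$.*
2. *If $y=c(d)$ as in §1.4, with $c$ homologically trivial, then $(y,y')^\ell=0$.*

*Proof.* Enlarge $K$ so that all curves, morphisms and divisors below are defined over it, and discard the primes of bad reduction. We use two facts about a curve $T$. Divisors of degree zero are locally trivial. Moreover, the Abel–Jacobi map
$$\operatorname{Pic}^0(T)\otimes\mathbb C\to\mathrm H^1\big(K,\mathrm H^{1}(T_{\bar K},\mathbb Q_\ell(1))\big)\otimes_{\mathbb Q}\mathbb C \tag{2.2}$$
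is injective, by Kummer theory and the Mordell–Weil theorem.

For (1), regard $\Gamma$ as an element of $\mathrm{CH}(N^\vee\otimes N)$. The cohomology of $N^\vee\otimes N$ lies in degree $0$, and $\Gamma$ is homologically trivial. By the Hochschild–Serre spectral sequence, $\Gamma$ is locally trivial and has zero Abel–Jacobi class.

Evaluation at $y$ is a morphism $N^\vee\otimes N\to N$, whose transpose sends $y'$ to $y\boxtimes y'$. Write $y\boxtimes y'=c(d)$. Applying (2.1) twice gives
$$(\Gamma y,y')^\ell=(\Gamma,y\boxtimes y')^\ell=(c^\vee\Gamma,d)^\ell .$$
By functoriality, the divisor class $c^\vee\Gamma$ has degree zero and lies in the kernel of (2.2). Hence it vanishes.

For (2), we have $(y,y')^\ell=(d,c^\vee y')^\ell$. The class $y'$ is homologically trivial because $\mathrm H^0(N^\vee\langle1\rangle)=0$. The Abel–Jacobi class of $c^\vee y'$ is the image of that of $y'$ under the realization of $c^\vee$, which is zero. Thus $c^\vee y'=0$ by (2.2). ∎

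The local system underlying $\mathrm M_{L,\lambda}$ comes from the representation
$$\boxtimes_v\operatorname{Sym}^{b_u+b_{\bar u}}\quad\text{of}\quad\prod_{v\mid\infty}\mathrm{SL}_2(\mathbb C), \tag{2.3}$$
where $u,\bar u$ lie above $v$. This representation is irreducible and nontrivial, and the monodromy is Zariski dense. Hence $\mathrm H^j(\mathbf M_L)=0$ for $j\ne-1$.

The hermitian structure gives a conjugate-linear map $z\mapsto z^\dagger$ from $\mathrm{CH}(\mathbf M_L)$ to $\mathrm{CH}(\mathbf M_L^\vee\langle1\rangle)$. By [Liu26, §3.4, §4.1], Liu's pairing $\langle z_1,z_2\rangle^\ell$ equals $(z_1,z_2^\dagger)^\ell$ up to a nonzero normalizing constant. By [Liu26, §4.4], all these classes are locally trivial, and the pairing is complex-valued and independent of $\ell$.

### 2.2. Special classes over the complex numbers

Fix an embedding $E\subset\mathbb C$ above a place $v_0$ of $F$. Let $W$ be the nearby hermitian space over $E$, which has signature $(1,1)$ at $v_0$. Let $\mathfrak D$ be its disc of negative lines. Write $X_L(\mathbb C)=\coprod_j\Lambda_j\backslash\mathfrak D$, and put
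$$\Lambda=\mathrm{SU}(W)(F)\cap\bigcap_j\Lambda_j,\qquad C=\Lambda\backslash\mathfrak D .$$
Let $p_j\colon C\to\Lambda_j\backslash\mathfrak D$ be the finite covering maps.

On each component, the standard motive has the form $\underline{\operatorname{Hom}}_{E_0}(h_1(A_0),h_1(A))$, where $A_0$ is a constant CM elliptic curve and $A$ is an abelian scheme. Its Hodge realization is the variation defined by $W$ [Liu26, §3.2, §3.6].

**Lemma 2.2.** *Over a point or a smooth connected complex curve, every $E$-linear morphism between the Hodge realizations of two such motives lifts canonically to the motives. The lifting is additive and respects composition, base change and hermitian adjoints.*

*Proof.* Let $g$ be such a morphism, and choose an $E_0$-linear isogeny $\iota\colon A_0\to A_0'$. Then $\iota\otimes g$ is a morphism of variations $\mathrm H_1(A)\to\mathrm H_1(A')$. It comes from a unique element of $\operatorname{Hom}(A,A')\otimes\mathbb Q$ [Del71, 4.4.3]. Take $\underline{\operatorname{Hom}}(\iota^{-1},\iota\otimes g)$ as the lift. It is independent of $\iota$.

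The asserted compatibilities are identities between homomorphisms of abelian schemes and their Rosati adjoints. They can be checked on homology. ∎

In particular, the identity of $W$ identifies the pullbacks of the standard motive along all $p_j$ with one hermitian motive $\mathrm M$ over $C$. Put
$$\mathrm T(\mathrm M)=\bigotimes_u\mathrm M[u]^{\otimes b_u},\qquad n=\sum_ub_u .$$
The automorphic motive $\mathrm M_\lambda$ is the symmetric harmonic summand of $\mathrm T(\mathrm M)$. Let $\mathrm{in}$ and $\mathrm{pr}$ be its inclusion and projection.

For $z\in\mathfrak D$, write $W_z$ for the corresponding Hodge structure. For an $E$-linear Hodge morphism $g\colon W_z\to W_{z'}$, put
$$\mathrm S(g)=\mathrm{pr}\circ\mathrm T(g)\circ\mathrm{in}\in\operatorname{Hom}(\mathrm M_{\lambda,z},\mathrm M_{\lambda,z'}).$$
This construction has two properties, both at the level of Chow motives.

- **(S1)** The map $g\mapsto\mathrm S(g)$ is polynomial of degree at most $n$ on the $\mathbb Q$-space of Hodge morphisms. This follows from additivity in Lemma 2.2.
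- **(S2)** If $g$ is a similitude, then $\mathrm T(g)$ commutes with the projectors. Hence $\mathrm S$ is multiplicative on similitudes. Indeed, $g$ and its adjoint commute with each contraction up to a nonzero scalar, so $\mathrm T(g)$ preserves the harmonic summand and its orthogonal complement.

Let $x\in W$ have totally positive norm, and put $z_x=x^\perp\in\mathfrak D$. The Hodge morphisms $x\colon E\to W_{z_x}$ and $x^\dagger=(\,\cdot\,,x)\colon W_{z_x}\to E$ give
$$x^\lambda=\mathrm{pr}\circ\mathrm T(x)\colon\mathbb 1\to\mathrm M_{\lambda,z_x},\qquad x^{\lambda\dagger}=\mathrm T(x^\dagger)\circ\mathrm{in}\colon\mathrm M_{\lambda,z_x}\to\mathbb 1.$$
Computing the norm of a monomial in (2.3), we find
$$x^{\lambda\dagger}\circ x^\lambda=\kappa(x):=\prod_v\frac{b_u!\,b_{\bar u}!}{(b_u+b_{\bar u})!}\,v\big((x,x)\big)^{b_u+b_{\bar u}}\ne0. \tag{2.4}$$

Let $\zeta(x)$ be the pushforward of $x^\lambda$ from the point $z_x$ to $C$. By [Liu26, §3.3, §3.7], over $\mathbb C$ we have finite sums with the same coefficients
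$$Z^\lambda_t(\phi)_L=\sum_{j,x}m_{j,x}\,p_{j*}\zeta(x),\qquad Z^{\mathbf 0}_t(\phi)_L=\sum_{j,x}m_{j,x}\,p_j(z_x), \tag{2.5}$$
in which every $x$ satisfies $(x,x)=2t$.

## 3. Exterior products of special classes

In this chapter we work over $\mathbb C$. Let $\mathcal A$ be the Chow group of $\mathrm M_\lambda\boxtimes\mathrm M_\lambda^\vee\langle2\rangle$ over $C\times C$, modulo algebraically trivial classes. A morphism $f\colon\mathrm M_{\lambda,z}\to\mathrm M_{\lambda,z'}$ gives, by pushforward from the point $(z',z)$, an element $[z',z;f]\in\mathcal A$. It is linear in $f$.

### 3.1. Moving along Hecke curves

Put
$$B=\{g\in\operatorname{End}_E(W)\mid g^\dagger=\operatorname{tr}(g)-g\}.$$
This is a quaternion algebra over $F$, split at $v_0$ and definite at the other real places. We have $g^\dagger g=\operatorname{Nrd}(g)$ and $B^1=\mathrm{SU}(W)(F)$. The group $B^+$ of elements of totally positive norm acts on $\mathfrak D$.

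**Lemma 3.1.** *For $g\in B^+$, the element $\{g\}:=[gz,z;\mathrm S(g)]$ of $\mathcal A$ is independent of $z\in\mathfrak D$. Moreover, $\{g\gamma\}=\{g\}$ for $\gamma\in\Lambda$.*

*Proof.* The connected projective curve $C_g=(\Lambda\cap g^{-1}\Lambda g)\backslash\mathfrak D$ maps to $C\times C$ by $z\mapsto(gz,z)$. By Lemma 2.2, $\mathrm S(g)$ is defined over the whole of $C_g$. The classes in question are therefore the images of the points of $C_g$ under a single correspondence. This gives the first assertion.

For the second, $z$ and $\gamma z$ define the same point of $C$, and $\mathrm S(\gamma)$ is the identity of the fibre there. Hence $[g\gamma z,z;\mathrm S(g\gamma)]=[g\gamma z,\gamma z;\mathrm S(g)]$. ∎

### 3.2. Polynomial rigidity

**Proposition 3.2.** *We have $\{gh\}=\{g\}$ for all $g\in B^+$ and $h\in B^1$.*

*Proof.* Fix a linear functional on $\mathcal A$, and let $f(g)$ be its value on $\{g\}$. We show that $f$ is the restriction of a polynomial on the $\mathbb Q$-vector space $B$.

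For $g,h\in B_{\mathbb R}=B\otimes_{\mathbb Q}\mathbb R$, put
$$\delta(g,h)=\big(4\operatorname{Nrd}(g)\operatorname{Nrd}(h)-\operatorname{Trd}(g^\dagger h)^2\big)_{v_0}\in\mathbb R.$$

*Step 1: lines.* Let $g\in B^+$ and $h\in B$ satisfy $\delta(g,h)>0$. Then $K=F(g^{-1}h)$ is a CM field. It is complex at $v_0$ by assumption, and at the other places because $B$ is definite there. So $K^\times$ fixes a point $z\in\mathfrak D$.

For every $s\in\mathbb Q$, the element $g+sh\in gK^\times$ lies in $B^+$ and is a Hodge morphism $W_z\to W_{gz}$. By Lemma 3.1 we may compute all these classes at the same point:
$$\{g+sh\}=[gz,z;\mathrm S(g+sh)].$$
By (S1), $s\mapsto f(g+sh)$ is a polynomial of degree at most $n$.

*Step 2: boxes.* Let $B_{\mathbb R}^+$ be the set of real points whose norm is positive at every place, and let $g_0\in B_{\mathbb R}^+$. The norm form has signature $(2,2)$ at $v_0$. So $\{h\mid\delta(g_0,h)>0\}$ is a nonempty open set, and it contains a $\mathbb Q$-basis $(h_i)$ of $B$.

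In these coordinates, choose an open box $U\subset B^+_{\mathbb R}$ around $g_0$ on which every $\delta(\,\cdot\,,h_i)$ is positive. By Step 1, on $U\cap B$ the function $f$ is a polynomial of degree at most $n$ in each coordinate separately. Lagrange interpolation, applied one coordinate at a time, shows that $f$ is a polynomial on $U\cap B$.

*Step 3: gluing.* The polynomials on two overlapping boxes coincide, because rational points are dense in the overlap. The set $B^+_{\mathbb R}\simeq\mathrm{GL}_2(\mathbb R)^+\times(\mathbb H^\times)^{[F:\mathbb Q]-1}$ is connected. Hence $f$ is given by one polynomial on all of $B^+$.

By Lemma 3.1 this polynomial is right invariant under $\Lambda$. By Borel's density theorem, $\Lambda$ is Zariski dense in $\operatorname{Res}_{F/\mathbb Q}\mathrm{SU}(W)$. So the polynomial is right invariant under $B^1$. Since the functional was arbitrary, the proposition follows. ∎

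Step 1 uses CM points for all CM fields contained in $B$, although the special classes involve only $E$.

### 3.3. Algebraic triviality

Let $E^1$ be the group of elements of norm one. Define a character of $E^1$ by $\omega(a)=\prod_uu(a)^{b_u}$. It is trivial if and only if $b_u=b_{\bar u}$ for all $u$.

**Lemma 3.3.** *Let $x\in W$ have totally positive norm. For $a\in E^1$, let $t_a\in B^1$ act by $a$ on $x$ and by $\bar a$ on $x^\perp$. There are complex numbers $c_a$, almost all zero, such that*
$$x^\lambda\circ x^{\lambda\dagger}=\kappa(x)\sum_ac_a\,\mathrm S(t_a)\quad\text{in }\operatorname{End}(\mathrm M_{\lambda,z_x}),$$
*and such that $\sum_ac_a$ equals $1$ if $\omega=1$ and $0$ otherwise.*

*Proof.* The splitting $W=Ex\oplus x^\perp$ lifts to $\mathrm M_{z_x}$ by Lemma 2.2. Taking tensor powers and using (S2), we get
$$\mathrm S(t_a)=\sum_{\nu\in\Omega}\nu(a)e_\nu .$$
Here $\Omega$ is a finite set of characters of $E^1$, and the $e_\nu$ are orthogonal idempotents with sum $1$. Allowing zero idempotents, we may assume that $\Omega$ contains $1$ and $\omega$.

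By linear independence of characters, choose $c_a$ with $\sum_ac_a\nu(a)=\delta_{\nu,\omega}$ for all $\nu\in\Omega$. Then $e_\omega=\sum_ac_a\mathrm S(t_a)$, and $\sum_ac_a$ has the stated value.

Since $t_ax=ax$ and $x^\dagger t_a=ax^\dagger$, we have $e_\omega x^\lambda=x^\lambda$ and $x^{\lambda\dagger}e_\omega=x^{\lambda\dagger}$. By (2.4),
$$e_\omega-\kappa(x)^{-1}\,x^\lambda\circ x^{\lambda\dagger}$$
is an idempotent. The weights of (2.3) have multiplicity one, and the $t_a$ are Zariski dense in a maximal torus. So $e_\omega$ has rank one in cohomology, and the displayed idempotent is homologically trivial.

The fibre $\mathrm M_{\lambda,z_x}$ is a summand of a twisted motive of an abelian variety. Its homologically trivial endomorphisms are therefore nilpotent [Kim05, Proposition 7.5]. Hence the idempotent is zero. ∎

**Proposition 3.4.** *For $z_1\in\mathrm{SC}_L^0$ and $z_2\in\mathrm{SC}_L$, the class $z_1\boxtimes z_2^\dagger$ is algebraically trivial.*

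*Proof.* We may work over $\mathbb C$. We may also take $z_i=Z^\lambda_{t_i}(\phi_i)_L$, with $z_1$ one of the generators defining $\mathrm{SC}_L^0$.

Let $x_1,x_2\in W$ have norms $2t_1$ and $2t_2$. The map $B\to W$, $g\mapsto gx_2$, is a similitude of nondegenerate quadratic spaces of dimension $4$ over $F$, so it is bijective. Thus $x_1=gx_2$ for some $g\in B^+$ of norm $t_1/t_2$. By (S2), $x_1^\lambda=\mathrm S(g)x_2^\lambda$. Lemma 3.3 and Proposition 3.2 then give, in $\mathcal A$,
$$\zeta(x_1)\boxtimes\zeta(x_2)^\dagger=[z_{x_1},z_{x_2};\,x_1^\lambda\circ x_2^{\lambda\dagger}]=\kappa(x_2)\sum_ac_a\{gt_a\}=\kappa(x_2)\Big(\sum_ac_a\Big)\{g\}.$$

If $\omega\ne1$, this is zero, and (2.5) gives the result.

If $\omega=1$, it equals $\kappa(x_2)\{g\}$. This element depends only on $(t_1,t_2)$, since $\{g\}$ depends only on $\operatorname{Nrd}(g)$ by Proposition 3.2. Call it $\epsilon$. By (2.5), $z_1\boxtimes z_2^\dagger$ is algebraically equivalent to
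$$\sum_{j,k}d_{1,j}\,\overline{d_{2,k}}\;(p_j\times p_k)_*\epsilon,$$
where $d_{i,j}$ is the degree of $Z_{t_i}^{\mathbf 0}(\phi_i)_L$ on the $j$-th component. Every $d_{1,j}$ vanishes by the definition of $\mathrm{SC}^0_L$. ∎

## 4. Proof of main results

### 4.1. Invariance of heights

*Proof of Theorem 1.1.* Apply Proposition 2.1(1) to $N=\mathbf M_L$, $y=z_1$ and $y'=z_2^\dagger$. Its hypotheses hold by §2.1 and Proposition 3.4. ∎

### 4.2. Central derivatives

Let $\pi$ be as in §1.2. We quote three results of Liu. They involve a finite set $\blacklozenge$ of places above $\Diamond$, and a space $\mathscr S_\blacklozenge$ of $L^\Diamond$-invariant Schwartz functions on $(V^\infty)^2$ defined by support conditions at $\blacklozenge$.

- **(L1)** [Liu26, §3.7] Hecke operators satisfy $s^*Z_t^\lambda(\phi)_L=Z_t^\lambda(s\phi)_L$, and likewise in weight $\mathbf 0$.
- **(L2)** [Liu26, Theorems 6.1 and 6.3] For $\phi_1\otimes\bar\phi_2\in\mathscr S_\blacklozenge$, the series
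$$\sum_{t_1,t_2}\big\langle Z^\lambda_{t_1}(\phi_1)_L(g_1),Z^\lambda_{t_2}(\phi_2)_L(g_2)\big\rangle,\qquad g_1,g_2\in G(\mathbf A_F^\blacklozenge),$$
is the restriction of a unique cusp form on $G\times G$. For holomorphic $f_1,f_2\in\pi$, its integral against $\bar f_1\otimes f_2$ is a nonzero constant times
$$L'(\tfrac12,\pi)\cdot\mathfrak Z(f_1,f_2,\phi_1\otimes\bar\phi_2),$$
where $\mathfrak Z$ is the normalized doubling zeta integral.
- **(L3)** [Liu26, §5.7] There are such $f_1,f_2,\phi_1,\phi_2$ with $\mathfrak Z(f_1,f_2,\phi_1\otimes\bar\phi_2)\ne0$.

The unramified theta correspondence [Liu11, Proposition A.5] gives
$$\mathfrak Z(f_1,f_2,s\phi_1\otimes\bar\phi_2)=\chi(s)\,\mathfrak Z(f_1,f_2,\phi_1\otimes\bar\phi_2),\qquad s\in\mathbb T. \tag{4.1}$$
Here $\chi$ is the Satake character of $\pi$ or of its contragredient, according to conventions. In either case it is tempered.

**Lemma 4.1.** *Suppose that $L'(\frac12,\pi)\ne0$ and that $L$ fixes the functions in (L3). For every $s\in\mathbb T$ with $\chi(s)\neq0$, there exist $z_1\in\mathrm{SC}^0_L$ and $z_2\in\mathrm{SC}_L$ with $\langle s^*z_1,z_2\rangle\neq0$.*

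*Proof.* Choose a place of $F$ away from $\Diamond$ that splits in $E$, with uniformizer $\varpi$ and residue cardinality $q$. Let $s_0$ be the Hecke operator of $\operatorname{diag}(\varpi,\varpi^{-1})$ minus its degree $q^2+q$.

This double coset has unit determinant, so it preserves geometric components. Hence $Z^\lambda_t(s_0\phi)_L\in\mathrm{SC}_L^0$ for all $t$ and $\phi$. A tempered eigenvalue of the double coset has absolute value at most $3q-1$, which is less than $q^2+q$. So $\chi(s_0)\ne0$.

The function $ss_0\phi_1\otimes\bar\phi_2$ still belongs to $\mathscr S_\blacklozenge$. By (4.1) and (L3), its zeta integral is nonzero. So some term of its series in (L2) is nonzero. That term is a scalar multiple of
$$\big\langle Z^\lambda_{t_1}(ss_0\phi_1')_L,\,Z^\lambda_{t_2}(\phi'_2)_L\big\rangle,$$
where $\phi_i'$ is the translate of $\phi_i$ by $g_i^\infty$ under the Weil representation. Now apply (L1). ∎

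*Proof of Theorem 1.2.* Let $e$ be the cohomological projector defining $\mathbf H_{\pi,L}$. Choose $s\in\mathbb T$ that induces $e$ and has $\chi(s)=1$. This is possible by the Chinese remainder theorem. Take $z_1,z_2$ from Lemma 4.1.

By hypothesis, there are morphisms of Chow motives
$$\psi\colon\mathbf M_L\to N^{\oplus k},\qquad \varphi\colon N^{\oplus k}\to\mathbf M_L$$
such that $\varphi\psi$ induces $e$. Then $s^*\varphi\psi-s^*$ is homologically trivial. Theorem 1.1 gives
$$\langle s^*\varphi\psi z_1,z_2\rangle=\langle s^*z_1,z_2\rangle\ne0. \tag{4.2}$$
Hence $\psi z_1\ne0$. It is homologically trivial because $z_1$ is. One of its $k$ components proves (1).

For (2), suppose that $\psi z_1=c(d)$ is algebraically trivial. The morphism $s^*\varphi c\colon h(T)\langle1\rangle\to\mathbf M_L$ has cohomological image in $\mathbf H_{\pi,L}$. By the additional hypothesis, it is homologically trivial. Proposition 2.1(2) then contradicts (4.2). ∎

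### 4.3. Other varieties

We use the known description of the cohomology of unitary Shimura curves, which follows from [Car86], [Rog90] and [KSZ]. Fix $\bar{\mathbb Q}_\ell\simeq\mathbb C$. Up to the duality $\rho\mapsto\rho^\vee(1)$, the realization of $\mathbf H_{\pi,L}$ is a direct sum of irreducible constituents of $\rho_\Pi$. This duality is harmless, because $\mathrm H^{2i-1}(Y_{\bar E})(i)$ is invariant under it by hard Lefschetz and Poincaré duality.

*Proof of Corollary 1.3.* For (1), put $N=h(Y)\langle i\rangle$. The realization of $\mathbf H_{\pi,L}$ is a Galois direct summand of that of some $N^{\oplus k}$. Apply the Tate conjecture to the product of $Y$ with the Kuga–Sato variety underlying $\mathbf M_L$. It makes the inclusion and the projection algebraic, so Theorem 1.2 applies.

The representation $\rho_\Pi$ is irreducible. At some place its two Hodge–Tate weights differ by $b_u+b_{\bar u}+1\ge2$. It therefore does not occur in the induction to $E$ of $\mathrm H^1(T)(1)$, for any curve $T$ over a finite extension of $E$. By Frobenius reciprocity, the hypothesis of Theorem 1.2(2) holds. This proves (1).

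For (2), we first choose an auxiliary conjugate-symplectic character $\mu'$ such that:

- $\mu'_u=\arg^{-\operatorname{sgn}k_u}$ for all $u$;
- $(\mu'_w)^2\ne1$ at some inert place $w$;
- $L(\frac12,\mu')\ne0$.

The first two conditions can be imposed by twisting $\mu$ by a character of $\mathrm U(1)$. A further twist, of conductor exponent one at a new inert place and otherwise ramified only at split places, reverses the root number. So we can arrange root number $+1$. A quadratic twist from $F$ that is trivial at $w$ then gives the third condition [FH95, Theorem B].

The automorphic induction of $\mu'$ to $F$ has parallel weight two and is supercuspidal at $w$. It therefore gives an abelian variety $A/F$ parametrized by a Shimura curve. The group $A(F)$ is finite by the rank zero theorem for such abelian varieties ([Nek07], [YZZ13]). Since $A$ is isogenous to its twist by $E/F$, the group $A(E)$ is finite too.

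By [Liu26, §2.3], $\mu\boxplus\mu'$ is the base change of some $\pi$ of nontrivial balanced weight. Its $L$-function has a simple central zero, and the curves $X_L$ are proper since $F\neq\mathbb Q$. As in (1), Theorem 1.2(1) applies to
$$N=h(Y)\langle i\rangle\oplus h^1(A_E)\langle1\rangle .$$
The second summand has zero Chow group, so the nonzero class lies on $Y$. ∎
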